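# Toric cluster variables are higher-rank dimer partition functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give one closed formula for every toric cluster variable of every consistent brane tiling, in every toric phase. The variable is an explicit monomial times the Kasteleyn determinant of a dimer model whose rank varies from vertex to vertex. The model is read off from cyclic sign patterns. If the Newton polygon has $m$ sides, the rank is at most $\lfloor m/2\rfloor-1$, and this bound is optimal. For $m\le 7$ we obtain a positive double-dimer rule, which solves the problem of Lai and Musiker on self-intersecting contours for $dP_3$. The same formula expands every Plücker coordinate in every plabic cluster of every Grassmannian.

## 1. Introduction

A brane tiling is a bipartite graph on a torus. Repeated mutation of its dual quiver at quadrilateral faces produces the *toric cluster variables*. They satisfy the multidimensional octahedron recurrence (see [EF, HS]). The problem is to write them as partition functions on the initial graph.

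**Previous results.**

- Speyer [Sp] solved the octahedron recurrence by perfect matchings. This covers Newton polygons with four sides. The pentagon of $dP_2$ is treated in [GLVY].
- Lai and Musiker [LM1, LM2] treated the hexagon of $dP_3$ when an associated contour does not intersect itself. They asked for the remaining variables and for an extension to other quivers [LM1, Problems 9.1 and 9.3]. Following discussions with Kenyon, Speyer and Young, they expected double dimers in the self-intersecting case. Jenne, Lai and Musiker pursued this idea [Je, JLM]. I know of no complete proof.
- Berggren, Borodin and George [BBG] recently constructed and analyzed analogues of the Aztec diamond for every Newton polygon. These are ordinary dimer models, and their boundary is required to be simple.
- For Grassmannians, *twisted* Plücker coordinates are dimer partition functions [MaS, MuS]. Double and triple dimer formulas for $\mathrm{Gr}(3,m)$, including a treatment of untwisted Plücker coordinates, appear in [EMW]. The twist of any function is a sum over higher dimer covers, with coefficients given by a pairing of that function with webs [B+].

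**New results.** Theorem 1 is a determinant formula with no restriction on the number of sides, the phase, the toric mutation sequence or the contour. Theorem 2 expands it with one configuration for each Laurent monomial, and gives a counting rule for $m\le7$. This range includes all sixteen reflexive polygons. Theorem 3 computes all denominators and shows that high rank is unavoidable: with one variable for each face of the periodic graph, single dimers suffice exactly when $m\le5$, and double dimers exactly when $m\le7$.

In rank at least three each coefficient is an explicit tensor contraction, for which I do not have a sign-free counting rule. Non-toric mutations are not treated.

The idea of moving the initial graph by local moves is from [Sp]. I also use Fock's discrete Abel map [Fo], the plabic tilings of [OPS], and the higher-rank dimer models of Kenyon and Ovenhouse [KO]. Three-colour conditions on double dimers appear in [KW, Je, MW].

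## 2. Statements

### 2.1 Graphs, labels and moves

Let $G$ be a bipartite graph in the plane or a disc, with all degrees at least two. Its *strands*, or zig-zag paths, cross one another at the midpoints of edges and keep white vertices on their right. We assume that $G$ is *consistent*: no strand is closed or crosses itself, and no two strands pass through two common crossings in the same order. There are two cases.

**(T)** $G$ is the lift to the plane of a brane tiling whose Newton polygon has $m$ sides and an interior lattice point. The strands have $m$ asymptotic directions, numbered counterclockwise.

**(D)** $G$ is a reduced plabic graph for the top cell of $\mathrm{Gr}(k,m)$, with $2\le k\le m-2$. Its boundary legs are attached to black vertices, and their outer ends do not count as vertices. Each of the $m$ strands is its own direction, numbered along the boundary.

Let $\varepsilon_1,\dots,\varepsilon_m$ be the standard basis of $\mathbb Z^m$. Label each face $f$ by $J_f\in\mathbb Z^m$, so that crossing a strand of direction $\alpha$ from right to left adds $\varepsilon_\alpha$. In case (D) we take the indicator vectors of the usual face labels. All labels have the same coordinate sum. Let $L$ be the set of integer vectors with this sum.

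Give each face a variable $x_f$. There are two moves.

**(M1)** Split a vertex into two vertices of the same colour, joined through a new vertex of degree two, or undo this. Labels and variables do not change.

**(M2)** Suppose that black vertices $b_2,b_4$ and white vertices $w_1,\dots,w_4$ satisfy the following: $b_\beta$ is joined exactly to the $w_\alpha$ with $\alpha\ne\beta$, each $w_\alpha$ has one further edge, and $w_1b_4w_3b_2$ is a face. Replace $b_2,b_4$ by $b_1,b_3$, joined by the same rule.

After moves (M1), any quadrilateral face has this form. By Lemma 4 below, the faces involved have labels $S+\varepsilon_\alpha+\varepsilon_\beta$, for four cyclically ordered indices that we rename $1,2,3,4$. We abbreviate such a label by $\alpha\beta$. The face $13$ is replaced by the face $24$, whose variable is defined by
$$x_{13}x_{24}=x_{12}x_{34}+x_{14}x_{23}.\tag{1}$$

Call $I\in L$ *reachable* if it labels a face after finitely many moves. Let $x_I$ be the variable of that face, as a function of the initial variables. Theorem 1 shows in particular that it depends only on $I$.

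In case (D), every $k$-subset is reachable and $x_I$ is the Plücker coordinate $\Delta_I$ [Po, Sc, OPS].

In case (T), a toric mutation performs (M2) at all translates of a quadrilateral face. Any one resulting face depends on only finitely many of these moves. Identifying the variables of translated faces turns $x_I$ into a toric cluster variable $\bar x_I$, and all toric cluster variables arise this way (see §3).

### 2.2 The model

Order $[m]=\{1,\dots,m\}$ cyclically. Regard disjoint sets $P,N\subset[m]$ as a pattern with $+$ on $P$, $-$ on $N$ and $0$ elsewhere. Let $\operatorname{sc}(P,N)$ be its number of cyclic sign changes, ignoring zeros, and put
$$r(P,N)=\tfrac12\operatorname{sc}(P,N)-1 .$$
For a real vector $D$, define $\operatorname{sc}(D)$ and $r(D)$ by its sign pattern. Thus $r(0)=-1$.

Suppose $P$ and $N$ are nonempty. A *block* of $P$ is a maximal subset of $P$ lying in one arc of the complement of $N$. There are $r(P,N)+1$ blocks. Define the lattice
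$$H(P,N)=\{\text{integer combinations of blocks of }P\text{ with coefficient sum }0\}.$$
It has rank $r(P,N)$. If $P\subset P'$ and $N\supset N'$, each block lies in a block of $(P',N')$. This gives a *block map* $H(P,N)\to H(P',N')$. Block maps compose. They are surjective when $P=P'$ and split injective when $N=N'$.

Fix $I\in L$. For a vertex, edge or face $\sigma$, let $f$ range over the faces incident to $\sigma$, or equal to $\sigma$ if it is a face, and put
$$P_\sigma=\{\alpha: I_\alpha>(J_f)_\alpha\text{ for some }f\},\qquad N_\sigma=\{\alpha: I_\alpha<(J_f)_\alpha\text{ for some }f\}.$$
These sets are disjoint, because labels around a vertex differ by at most one in each coordinate. For vertices and edges both sets are nonempty. Write $r(\sigma)=r(P_\sigma,N_\sigma)$ for the *rank* of $\sigma$, and $H_\sigma=H(P_\sigma,N_\sigma)$.

For an edge $e$ joining a white vertex $w$ to a black vertex $b$, we have $P_w=P_e\subset P_b$ and $N_w\supset N_e=N_b$. So there is a block map
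$$\varphi_e:H_w\twoheadrightarrow H_e\hookrightarrow H_b .$$

Choose Kasteleyn signs $\kappa_e=\pm1$, with product $(-1)^{\ell+1}$ around each interior face with $2\ell$ sides. With $f(e),f'(e)$ the two faces along $e$, define
$$K_I=\sum_e\frac{\kappa_e\,\varphi_e}{x_{f(e)}x_{f'(e)}}\;:\;\bigoplus_wH_w\longrightarrow\bigoplus_bH_b .$$
Boundary legs are omitted. Determinants are taken in integral bases. Up to sign they do not depend on the bases or on $\kappa$.

Finally, with $b$ ranging over the black vertices of the face $f$, put
$$P_f^+=\bigcup_bP_b,\qquad n_f=\sum_b r(b)-r(P_f^+,N_f).$$

**Theorem 1.** *Let $G$ be of type (T) or (D), and let $I$ be reachable. Then only finitely many $r(v)$ and $n_f$ are nonzero, $K_I$ is square, and*
$$\boxed{\;x_I=\pm\prod_f x_f^{\,n_f}\cdot\det K_I.\;}$$

For example, take $I=24$ in (M2). The four corners of the face $13$ have pattern $-+-+$ and rank one, and all other vertices have rank zero. The face $13$ and its four neighbours have $n_f=1$. The formula is then (1).

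### 2.3 Coefficients

A *multiweb* is a function $\mu$ from the edges to $\mathbb Z_{\ge0}$, zero on boundary legs, whose sum at each vertex $v$ is $r(v)$. Its *trace* [KO] is defined up to sign as follows. At each white vertex, comultiply a generator of $\Lambda^{r(w)}H_w$ into $\bigotimes_{e\ni w}\Lambda^{\mu_e}H_w$. Apply the maps $\Lambda^{\mu_e}\varphi_e$. At each black vertex, multiply into $\Lambda^{r(b)}H_b\cong\mathbb Z$. Let $c(\mu)$ be the absolute value of the resulting integer.

If $m\le7$, all ranks are at most two. Call the three blocks at a vertex of rank two its *colours*. An edge of rank two identifies the colours at its two ends. An edge $e$ of rank one singles out a colour at each endpoint of rank two:

- at a white vertex, the block that is not merged with another on passing to $e$;
- at a black vertex, the block disjoint from $P_e$.

Suppose $\mu_e\le r(e)$ for all $e$, and cut the edges of rank one at their midpoints. The vertices of rank two then lie on doubled edges, *loops* and *arcs* of $\mu$. Call $\mu$ *admissible* if the two ends of each arc have different colours, compared along the arc.

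**Theorem 2.** *(a) Write $\mu(\partial f)$ for the sum of $\mu$ over the edges of $f$. Then*
$$x_I=\sum_\mu c(\mu)\prod_f x_f^{\,n_f-\mu(\partial f)},$$
*and distinct multiwebs give distinct monomials.*

*(b) If $m\le7$, then $c(\mu)=2^{\#\text{loops}}$ for admissible $\mu$, and $c(\mu)=0$ otherwise. For $m\le5$ the sum is over the perfect matchings of the subgraph of vertices and edges of rank one.*

**Example.** In $\mathrm{Gr}(3,6)$, expand $\Delta_{246}$ in the cluster with interior faces $135,235,145,136$. The corners of the hexagon $135$ have rank two and colours $2,4,6$. Three squares are attached to alternate sides, and their outer corners have rank one. The edges joining the hexagon to these corners have colours $2,4;\ 4,6;\ 6,2$ in cyclic order. Admissible multiwebs that use the joining edges of $0,1,2,3$ squares have total weights $4,6,3,1$. So the coefficients sum to $14$.

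### 2.4 Denominators and optimality

In case (T), the translations of $G$ shift the labels by a lattice $\Lambda$ of rank two.

**Theorem 3.** *(a) The lowest exponent of $x_f$ in $x_I$ is $-r(I-J_f)$.*

*(b) Put arbitrary vector spaces on the vertices, of finite total dimension, and constant linear maps $\psi_e$ on the edges. Suppose that $\det\sum_e\psi_e/(x_{f(e)}x_{f'(e)})$ is a nonzero monomial multiple of $x_I$. Then $\operatorname{rank}\psi_e\ge r(I-J_f)$ for every edge $e$ of every interior face $f$. Consequently, on every graph of type (T), some $x_I$ requires rank $\lfloor m/2\rfloor-1$.*

*(c) In case (T), $I\mapsto\bar x_I$ is a bijection from $L/\Lambda$ to the set of toric cluster variables.*

Parts (b) and (c) use a theorem of George and Inchiostro, which implies that every $I\in L$ occurs.

## 3. Geometry of the labels

For a strictly convex polygon $p$ with counterclockwise vertices $p_1,\dots,p_m$, put $\pi_p(J)=\sum_\alpha J_\alpha p_\alpha$.

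**Lemma 4.** *Graphs of type (T) or (D), and all graphs obtained from them by moves, have the following properties.*

*(L1) Counterclockwise around a white vertex the labels are $S+\varepsilon_\alpha$, and around a black vertex they are $S-\varepsilon_\alpha$. Here $S$ depends on the vertex, and $\alpha$ runs once through a subset of $[m]$ in cyclic order.*

*(L2) For every $p$, the polygons $\operatorname{conv}\{\pi_p(J_f):f\text{ incident to }v\}$ with $\deg v\ge3$ subdivide a plane region. This subdivision is dual to $G$ with its vertices of degree two suppressed.*

*Proof.* In case (D) this is the plabic tiling of [OPS, §§9–11], after reflecting the picture if necessary.

In case (T), (L1) is the theorem that consistent dimer models are properly ordered: the strands around a vertex have distinct directions, in the correct cyclic order [Gu, IU].

For (L2), suppress the vertices of degree two. By (L1) we can map the dual cell of each vertex onto its convex polygon, preserving orientation. Translations shift labels by constants. So the polygons give a flat metric on the torus, with a cone point for each face whose angle is a positive multiple of $2\pi$. The sum of all angles is
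$$\sum_v(\deg v-2)\pi=2\pi(\#\text{edges}-\#\text{vertices})=2\pi\,\#\text{faces}.$$
Hence every cone angle is $2\pi$. Our map is then a local isometry from a complete surface to the plane, so it is a homeomorphism.

Move (M1) adds or removes a diagonal of a polygon, or changes no polygon. It preserves both properties.

In (M2), let $J$ be the central label. By (L1), the four neighbouring labels are $J+\varepsilon_\beta-\varepsilon_\alpha$ with $\alpha\in\{1,3\}$ and $\beta\in\{2,4\}$, for some indices that we name in this way. Their images surround $\pi_p(J)$, so the segments $p_1p_3$ and $p_2p_4$ cross. Thus the indices are cyclically ordered, and we take $S=J-\varepsilon_1-\varepsilon_3$. The four triangles tile a parallelogram. The move rotates this tiling by $180^\circ$, which preserves both properties. ∎

We record two facts about case (T).

First, translation by $t\in\mathbb Z^2$ shifts labels by $\pm(\det(t,E_\alpha))_\alpha$, where the $E_\alpha$ are the side vectors of the Newton polygon. This shift equals $\varepsilon_\alpha-\varepsilon_\beta$ only if the polygon has lattice width one, which an interior lattice point excludes. So two faces at a common vertex are never translates. Therefore the torus quiver has no loop or 2-cycle at a quadrilateral face, and (1) descends to its cluster exchange relation.

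Second, George and Inchiostro [GI] prove that every integer vector with sum zero is realized, modulo $\Lambda$, as the displacement of the $m$ families of strands under a sequence of toric moves from the tiling to itself. Hence every $I\in L$ is reached by toric mutations.

**Lemma 5.** *If $D\in\mathbb R^m$ has sum zero and $\operatorname{sc}(D)\ge4$, then $\pi_p(D)=0$ for some $p$.*

*Proof.* Put $s_\alpha=D_1+\dots+D_\alpha$ and $u_\alpha=p_{\alpha+1}-p_\alpha$. Then $\pi_p(D)=-\sum s_\alpha u_\alpha$. So we need nonzero vectors $u_\alpha$, with directions in strict cyclic order, such that
$$\sum u_\alpha=\sum s_\alpha u_\alpha=0.$$

Since $\operatorname{sc}(D)\ge4$, there are four cyclically ordered indices at which $s$ takes values $\sigma_1>\sigma_2<\sigma_3>\sigma_4<\sigma_1$. Consider the convex quadrilateral in $\mathbb C$ with vertices $q_j=(\sqrt{-1})^{\,j}/|\sigma_j-\sigma_{j-1}|$. It satisfies $\sum(\sigma_j-\sigma_{j-1})q_j=0$. So its side vectors solve both equations when the other $u_\alpha$ are zero.

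Now give the other $u_\alpha$ intermediate directions and very small lengths. Since $\sigma_1\ne\sigma_2$, a small correction of the first two side vectors restores both equations. ∎

Let $z_\sigma$ be the barycentre of the labels at $\sigma$. Each coordinate of these labels takes one value or two consecutive values. Therefore
$$(P_\sigma,N_\sigma)\text{ is the sign pattern of }I-z_\sigma.\tag{2}$$
Also, $\pi_p(z_\sigma)$ lies in the relative interior of the corresponding cell of the subdivision.

## 4. Proof of Theorem 1

Put $Z(G)=\prod_f x_f^{n_f}\det K_I$. We show that $Z(G)=x_I$ when $I$ is a label of $G$, and that moves preserve $Z$ up to sign. The same computations show that moves preserve finiteness and squareness. The theorem follows by undoing the moves that reach $I$.

### 4.1 The case where $I$ is a label

For every vertex $v$ and every $p$, (L2) gives $\pi_p(z_v)\ne\pi_p(I)$. By Lemma 5 and (2), $r(v)=0$. So $K_I$ is the empty matrix, with determinant one.

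Suppose $J_f\ne I$. Then $P_f$ and $N_f$ are nonempty. For each black vertex $b$ of $f$, the equality $r(b)=0$ implies that $P_b$ lies in a single arc of the complement of $N_f$. This must be the arc containing $P_f$. Hence $r(P_f^+,N_f)=0$ and $n_f=0$.

If $J_f=I$, then $N_f$ is empty and $n_f=1$. Thus $Z(G)=x_I$.

### 4.2 The move (M1)

Let $G'$ be obtained by splitting $v$ into $v_1,v_2$, joined through a vertex $a$ of degree two. Let $f,f'$ be the faces at $a$. Let $A=A_1\cup A_2$ be the index sets of $v,v_1,v_2$ in (L1). Then $A_1\cap A_2=\{\gamma,\delta\}$, and these two indices separate $A_1\setminus A_2$ from $A_2\setminus A_1$ on the circle.

**Lemma 6.** *The block maps, with opposite signs on the two edges at $a$, give exact sequences*
$$0\to H_a\to H_{v_1}\oplus H_{v_2}\to H_v\to0\quad(v\text{ black}),$$
$$0\to H_v\to H_{v_1}\oplus H_{v_2}\to H_a\to0\quad(v\text{ white}).$$

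*Proof.* Let $v$ be black, with labels $S-\varepsilon_\alpha$. The four vertices have the same set $N=\{\alpha:I_\alpha<S_\alpha\}$. Moreover
$$P_v=\{\alpha:I_\alpha>S_\alpha\}\cup(A\setminus N),$$
and the same formula holds for $v_1,v_2,a$ with $A_1,A_2,\{\gamma,\delta\}$ in place of $A$.

Identify each block with the arc of the complement of $N$ that contains it. An arc meets $P_v$ exactly when it meets $P_{v_1}$ or $P_{v_2}$. We claim that it meets both exactly when it meets $P_a$. Indeed, an arc containing an element of $A_1\setminus A_2$ and an element of $A_2\setminus A_1$ contains $\gamma$ or $\delta$, and that index lies in $P_a$.

So the free abelian groups on the blocks form a short exact sequence. Taking coefficient sums maps it onto $0\to\mathbb Z\to\mathbb Z^2\to\mathbb Z\to0$. The kernels form the first sequence.

For white $v$, identify $H(P,N)$ with the integer functions on the blocks of $N$ modulo constants, by taking the difference across each block of $P$. When $P$ is fixed, block maps become restrictions of functions. The second sequence is then the dual of the first, with $P$ and $N$ exchanged. ∎

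Choose the Kasteleyn signs of the two edges at $a$ to be opposite. The remaining signs are then Kasteleyn signs for $G$. Both edges at $a$ have weight $1/(x_fx_{f'})$. Lemma 6 makes $K_I(G')$ block triangular and gives
$$\det K_I(G')=\pm(x_fx_{f'})^{-r(a)}\det K_I(G).$$
It remains to show that $n_f$ and $n_{f'}$ increase by $r(a)$ and that no other exponent changes.

*Suppose $v$ is white.* Then $f$ and $f'$ gain the black vertex $a$. The set $P_a=P_v$ is already contained in $P_b$ for every black neighbour $b$ of $v$. So $P_f^+$ and $P_{f'}^+$ do not change, as required. No other face is affected.

*Suppose $v$ is black.* For $f$ and $f'$ the claim follows from $r(v_1)+r(v_2)=r(v)+r(a)$ and $P_v=P_{v_1}\cup P_{v_2}$.

Let $g$ be another face at $v$, say with $J_g=S-\varepsilon_\alpha$ and $\alpha\in A_1\setminus A_2$. Let $C$ be the closed arc from $\gamma$ to $\delta$ that avoids $\alpha$. Let $Q$ be the set $P_g^+$ computed in $G'$. We claim that
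$$\text{the patterns }(P_{v_1},N_{v_1})\text{ and }(Q,N_g)\text{ agree on }C\text{ and are nonzero at }\gamma,\delta.\tag{3}$$

The sets $N_{v_1}$ and $N_g$ can differ only at $\alpha$. Also $P_{v_1}\subset Q$, and $\gamma,\delta\in P_{v_1}\cup N_{v_1}$. So (3) can fail only if another black vertex $b'$ of $g$ has a label $J_g+\varepsilon_{\alpha'}-\varepsilon_\beta$ with $\beta$ in the interior of $C$. In that case put
$$y=J_g+\tfrac13(2\varepsilon_\alpha-\varepsilon_\gamma-\varepsilon_\delta),\qquad y'=J_g+\tfrac14(\varepsilon_{\alpha'}-\varepsilon_\beta).$$
The vector $y-y'$ has signs $+,-,+,-$ at $\alpha,\gamma,\beta,\delta$. By Lemma 5, $\pi_p(y)=\pi_p(y')$ for some $p$. But $\pi_p(y)$ is interior to the polygon of $v_1$, while $\pi_p(y')$ lies in the cell of $b'$. This contradicts (L2) and proves (3).

Passing from $G'$ to $G$ adds the same positive entries $P_v\setminus P_{v_1}\subset C$ to both patterns. By (3), their numbers of sign changes increase equally. So $n_g$ is unchanged.

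### 4.3 The move (M2)

Let $G$ contain $b_2,b_4$ and let $G'$ contain $b_1,b_3$. Define $P$ and $N$ using all six labels $\alpha\beta$. Put $H=H(P,N)$ and $h=\operatorname{rank}H$. With $u=I-S$, an index $\alpha\in\{1,2,3,4\}$ lies in $P$ if $u_\alpha\ge1$ and in $N$ otherwise.

**The local lattices.** When $w_\alpha$ is trivalent, its pattern is $(P,N)$ with $\alpha$ removed from $P$ if $u_\alpha=1$. Its lattice is a sublattice $U_\alpha\subset H$. Either $U_\alpha=H$, or $\{\alpha\}$ is a block and $U_\alpha$ is where the coefficient of that block vanishes.

The pattern of $b_\beta$ is $(P,N)$ with $\beta$ removed from $N$ if $u_\beta=0$. Its lattice is a quotient $H/V_\beta$. Either $V_\beta=0$, or $\{\beta\}$ is a block of $N$ and $V_\beta$ is generated by the difference of the two adjacent blocks of $P$. Put $c_\beta=\operatorname{rank}V_\beta$.

Read the four indices modulo $4$. The indices $\alpha$ and $\alpha+2$ are separated on both sides by elements of $P\cup N$, so they cannot be adjacent singleton blocks. Therefore
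$$V_{\alpha+2}\subset U_\alpha .$$
When $w_\alpha$ has degree two, its lattice is the image of $U_\alpha$ in $H/V_{\alpha+2}$, which is $U_\alpha/V_{\alpha+2}$.

**The determinants.** Enlarge $K=K_I(G)$ to a map $\widehat K$ by using $U_\alpha$ at all four white vertices and $H$ at both black vertices. Then $\widehat K$ maps $V_4\oplus V_2\subset U_2\oplus U_4$ to $V_4\oplus V_2\subset H\oplus H$ by edge weights, and it induces $K$ on the quotients. Treating $K'=K_I(G')$ in the same way, we get
$$\begin{aligned}\det\widehat K&=\pm(x_{12}x_{23})^{-c_4}(x_{14}x_{34})^{-c_2}\det K,\\ \det\widehat K'&=\pm(x_{12}x_{14})^{-c_3}(x_{23}x_{34})^{-c_1}\det K'.\end{aligned}\tag{4}$$

Let $\Pi_\beta$ be the product of the three face variables at $b_\beta$. Take the signed weights of the edges from $w_1,\dots,w_4$ to $b_\beta$ to be $R_\beta/\Pi_\beta$, where
$$\begin{aligned}R_4&=(x_{23},-x_{13},x_{12},0),&R_2&=(x_{34},0,-x_{14},x_{13}),\\ R_3&=(x_{24},-x_{14},0,x_{12}),&R_1&=(0,x_{34},-x_{24},x_{23}).\end{aligned}$$
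Both central squares have sign product $-1$. Each path $w_\alpha\,b\,w_{\alpha+1}$ has the same sign product in $G$ and $G'$. So these signs extend to Kasteleyn signs that agree on all other edges.

By (1),
$$x_{13}R_3=x_{14}R_4+x_{12}R_2,\qquad x_{13}R_1=-x_{34}R_4+x_{23}R_2 .$$
This change of rows has determinant $x_{24}/x_{13}$, and $\Pi_2\Pi_4/(\Pi_1\Pi_3)=x_{13}^2/x_{24}^2$. Thus $\widehat K'$ is obtained from $\widehat K$ by applying to $H\oplus H$ a scalar $2\times2$ matrix of determinant $x_{13}/x_{24}$. Hence
$$x_{13}^h\det\widehat K=\pm\,x_{24}^h\det\widehat K'.\tag{5}$$

**The exponents.** For the face $13$ we have $P_{13}^+=P$. The set $N_{13}$ is $N$ with those $\beta\in\{2,4\}$ removed for which $u_\beta=0$. The two removals act independently on sign changes, because the entries $1$ and $3$ stay nonzero. So $r(P,N_{13})=h-c_2-c_4$ and
$$n_{13}=(h-c_2)+(h-c_4)-(h-c_2-c_4)=h .$$
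Likewise $n_{24}=h$ in $G'$.

At the face $12$, the move replaces $b_4$ by $b_3$. Since $P_{b_4}=P_{b_3}=P$, we get $n_{12}(G)-n_{12}(G')=c_3-c_4$. The differences at the faces $23$, $34$, $14$ are $c_1-c_4$, $c_1-c_2$, $c_3-c_2$. No other exponent changes.

Together with (4) and (5), this gives $Z(G)=\pm Z(G')$. Theorem 1 is proved. ∎

## 5. Proof of Theorem 2

The next lemma uses the downstream wedges of [MuS].

**Lemma 7.** *Let $\nu$ be a finitely supported function on the edges, zero on boundary legs. If its sum around every vertex and every face is zero, then $\nu=0$.*

*Proof.* The strands cut the surface into regions, one for each vertex and each face. Fix an edge $e$ that is not a leg. By consistency, the two half-strands leaving its midpoint form a simple curve that separates the surface. One side $W$ contains exactly one of the four regions at $e$. At any other edge that is not a leg, $W$ contains none of the four regions, all four, or one face and one vertex.

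Add the face sums of $\nu$ over $W$ and subtract the vertex sums over $W$. The result is zero, and it equals $\pm\nu_e$. ∎

**Part (a).** By Laplace expansion, the coefficient of $\prod t_e^{\mu_e}$ in $\det\sum_e t_e\varphi_e$ is zero unless $\mu$ is a multiweb, and then it is $\pm c(\mu)$. This is also the trace theorem of [KO]. Lemma 7, applied to a difference of multiwebs, shows that distinct multiwebs give distinct monomials in the $x_f$. By Theorem 1, the coefficient in $x_I$ of the monomial of $\mu$ is therefore $\pm c(\mu)$.

Move (M1) does not change the dual quiver once 2-cycles are deleted, and (M2) is a mutation. So $x_I$ is a cluster variable for a finite part of this quiver. Cluster variables of quivers have nonnegative Laurent coefficients [LS]. Hence every sign is $+$.

**Part (b).** The map $\varphi_e$ has rank $r(e)$, so $c(\mu)=0$ unless $\mu_e\le r(e)$ for all $e$. Assume this holds. The map on an edge of rank one factors through $\mathbb Z$. So the trace is a product over the pieces left after cutting these edges. Vertices of rank one and doubled edges contribute $\pm1$.

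At a vertex of rank two, let $\rho_i$ be the difference of the two colours other than $i$. Then $\det(\rho_i,\rho_j)=\pm1$ for $i\ne j$. An edge of rank one and colour $i$ supplies the vector $\pm\rho_i$ at a black vertex, and the covector $\pm\det(\rho_i,\cdot)$ at a white vertex. Edges of rank two preserve $\det$ up to sign. So an arc with end colours $i,j$ contributes $\pm\det(\rho_i,\rho_j)$. A loop contributes, up to sign, the trace of its monodromy.

It remains to show that this monodromy is trivial. For $m=6$, a pattern of rank two is fully alternating, so the pattern is constant along a loop.

For $m=7$ there are $28$ patterns of rank two, of which $14$ have one zero and $14$ have none. Join two patterns if one is obtained by filling in the zero of the other. Moving the zero once around the circle negates the pattern. So this graph is a single $28$-cycle.

The vertices and edges of a loop give a closed walk on this cycle, and the identification of colours depends only on the walk. If the walk is contractible, the monodromy is trivial. Otherwise it visits two opposite patterns, at cells $\sigma$ and $\tau$. By (2), $z_\sigma-z_\tau$ then has six sign changes. Lemma 5 gives $\pi_p(z_\sigma)=\pi_p(z_\tau)$ for some $p$, contradicting (L2).

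So each loop contributes $\pm2$. For $m\le5$ all ranks are at most one, which gives the last assertion. ∎

## 6. Proof of Theorem 3

**Lemma 8.** *Let $u\in\mathbb Z^m$ have sum $2$, and let $1,2,3,4$ denote four cyclically ordered indices. Put $s_{\alpha\beta}=\operatorname{sc}(u-\varepsilon_\alpha-\varepsilon_\beta)$. Then*
$$s_{13}+s_{24}=\max(s_{12}+s_{34},\ s_{14}+s_{23}).$$

*Proof.* Call $\alpha\in\{1,2,3,4\}$ *variable* if $u_\alpha\in\{0,1\}$. Give it the sign $+$ if $u_\alpha=1$ and $-$ if $u_\alpha=0$. In each of the three pairs of vectors, a variable entry has its sign in one vector and is zero in the other. Every other entry has the same sign in all six vectors.

Suppose all these other entries are zero. Up to rotation, $u$ is then $(1,0,1,0)$ or $(1,1,0,0)$ on the four indices. The three sums are $4,4,4$ or $4,2,4$, as required.

Otherwise the nonzero non-variable entries cut the circle into gaps, and sign changes add over the gaps. Each of the three pairings splits the variable signs in a gap into two words. A gap with at most one variable entry contributes equally to the three sums.

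Consider a gap with two variable entries, say $1,2$. The pairings $13|24$ and $14|23$ split them in the same way, and $12|34$ contributes no more than these do. For equal signs this is clear. For opposite signs, $12|34$ contributes $2$ and the others contribute at least $2$. A second such gap must contain $3,4$, and it gives the same comparison.

There remains the case of one gap with three or four variable entries. Up to rotation, reversal and negation, the splittings are as follows. Repeated adjacent signs in a word are written once.

| Signs | $13,24$ | $12,34$ | $14,23$ |
|---|---|---|---|
| +++ or ++++ | +, + | +, + | +, + |
| ++− | +−, + | +−, ∅ | +−, + |
| +−+ | +−+, ∅ | −+, + | +−, + |
| +++− | +−, + | +−, + | +−, + |
| ++−+ | +−+, + | +−, + | +−+, + |
| ++−− | +−, +− | +−, ∅ | +−, +− |
| +−−+ | +−, −+ | +−, −+ | +−+, ∅ |
| +−+− | +−+−, ∅ | +−, −+ | +−, +− |

The number of sign changes contributed by a word depends on the two signs bounding the gap:

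| Bounding signs | ∅ | + | +− | −+ | +−+ | +−+− |
|---|---|---|---|---|---|---|
| +, + | 0 | 0 | 2 | 2 | 2 | 4 |
| −, − | 0 | 2 | 2 | 2 | 4 | 4 |
| +, − | 1 | 1 | 1 | 3 | 3 | 3 |
| −, + | 1 | 1 | 3 | 1 | 3 | 5 |

In every case the first sum is the maximum of the other two. ∎

**Part (a).** Let $-d(I)$ be the lowest exponent of $x_f$ in $x_I$. All coefficients are nonnegative, so (1) gives
$$d(13)+d(24)=\max\bigl(d(12)+d(34),\ d(14)+d(23)\bigr).$$
By Lemma 8, the function $I\mapsto r(I-J_f)$ satisfies the same recurrence. Both functions equal $-1$ at $J_f$. Both vanish at every other initial label, by Lemma 5 and (L2). So they agree at every reachable $I$.

**Part (b).** Put $d=r(I-J_f)$ and assume $d>0$. Let $\nu_f$ be alternately $+1$ and $-1$ on the edges of $f$. Let $y$ be the image of $t^{\nu_f}$ under the substitution $t_e=1/(x_{f(e)}x_{f'(e)})$. By Lemma 7, $y\ne1$. The exchange binomial at $f$ is a monomial times $1+y$.

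By the Laurent phenomenon [FZ], $x_I$ is also a Laurent polynomial in the cluster mutated at $f$. So its coefficient of $x_f^{-d}$ is divisible by $(1+y)^d$. By (a), this coefficient is nonzero. It follows that $x_I$ contains two monomials whose ratio is $y^j$ for some $j\ge d$.

All monomials of $F(t)=\det\sum_e t_e\psi_e$ have the same degree at each vertex. By Lemma 7, $F$ therefore contains two monomials whose exponent vectors differ by $j\nu_f$. Thus $F$ has degree at least $d$ in $t_e$ for each edge $e$ of $f$. This degree is at most $\operatorname{rank}\psi_e$.

For the last assertion, take $I=J_f+\sum_{\alpha=1}^{2\lfloor m/2\rfloor}(-1)^\alpha\varepsilon_\alpha$, which is reachable by §3.

**Part (c).** By §3 the map is defined on all of $L$ and is surjective. By Theorem 1 and periodicity it factors through $L/\Lambda$.

Suppose $\bar x_I=\bar x_{I'}$. After toric mutations, we may assume that $I$ is an initial label. Then $\bar x_{I'}$ is a single initial variable, so by positivity $x_{I'}$ is a monomial. It has degree one, because (1) is homogeneous. So some $x_f$ has positive exponent, and (a) forces $I'=J_f$. The faces labelled $I$ and $I'$ carry the same variable on the torus, so they are translates. ∎

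## 7. The problem of Lai and Musiker

Lai and Musiker index the toric cluster variables of $dP_3$ as $z_i^{j,k}$, with $(i,j,k)\in\mathbb Z^3$. In their tiling, a white vertex of degree six is surrounded by the faces $1,3,5,2,4,6$ in cyclic order. Reflecting if necessary, give these faces the labels $\varepsilon_1,\dots,\varepsilon_6$. The labels of all faces are then $\lambda+\varepsilon_\alpha$, where
$$\lambda\in\Lambda=\{(a,\,a+c,\,c,\,-a,\,-a-c,\,-c):a,c\in\mathbb Z\}.$$

**Corollary 9.** *Let $(i,j,k)\in\mathbb Z^3$, whether or not its contour intersects itself, and put $I=(k,\,-i,\,0,\,-j-k,\,0,\,1+i+j)$. Then*
$$z_i^{j,k}=\sum_{\mu\text{ admissible}}2^{\#\text{loops}(\mu)}\prod_f x_{\bar f}^{\,n_f-\mu(\partial f)},$$
*where $\bar f\in\{1,\dots,6\}$ is the image of $f$ on the torus. In particular,*
$$\sum_{\mu\text{ admissible}}2^{\#\text{loops}(\mu)}=2^{\,i^2+ij+j^2+i+j}\;3^{\,k(k-1)/2}.$$

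*Proof.* The map
$$\theta(I)=(-I_2-I_5,\ -I_1-I_4,\ I_1+I_3+I_5)$$
is a bijection $L/\Lambda\to\mathbb Z^3$, and it sends the given $I$ to $(i,j,k)$. It sends $\varepsilon_1,\dots,\varepsilon_6$ to the indices that [LM1] assigns to $x_1,x_3,x_5,x_2,x_4,x_6$.

In each toric exchange relation of [LM1, §§3, 6], the three products have the same sum of indices. The same holds for the labels in (1). By induction on the mutation sequence, $\bar x_I$ is the variable with index $\theta(I)$.

The first formula is now Theorem 2 with $m=6$. The second follows by setting all variables to one in the product formula [LM1, Theorem 3.1]. ∎

For example, $(i,j,k)=(0,-1,3)$ has the self-intersecting contour $(2,-2,3,-3,3,-2)$. Its model has five vertices of rank two and fourteen of rank one, and the admissible multiwebs have total weight $27$.

Corollary 9 solves Problem 9.1 of [LM1]. Theorem 2 applies equally to the other three toric phases of $dP_3$, and Theorems 1 and 2 give the extension to other brane tilings asked for in Problem 9.3.
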